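# Asymptotically maximal hyperchaos in a single-transistor oscillator containing Feynman-Sierpiński resonators: growth laws for fractal depth and irregularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations and experiments indicate that deeper and less regular fractal resonators raise the dimension of chaos in a single-transistor oscillator. We determine, to leading order, how far this effect can go. An irregular Feynman-Sierpiński resonator of depth $n$ is shown to have at most $3^n-1$ resonances, and to approximate every Foster network of that size. We then prove, for the simplified oscillator model, that suitable inductances and capacitances yield an attractor on which all but a vanishing fraction of the Lyapunov exponents are positive. The largest attainable number of positive exponents and the largest attractor dimension both equal $(4+o(1))\,n$ when the component values depend only on the level, and $(4+o(1))\,3^n$ when they are unrestricted. The attractors persist on open sets of component values. The results are analytical and asymptotic in the depth.

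> Adding resonators to an oscillator enlarges its phase space, but the dynamics need not use the added dimensions. When a single transistor supplies all the gain and all the non-linearity, one might expect it to limit the number of unstable directions. Here it is shown that, to leading order, there is no such limit. A small group of resonances can be tuned to act as a processor, while all the others form a memory whose contents are repeatedly read, stretched and written back. An irregular fractal provides exponentially more memory than a symmetric one of the same depth.

## I. INTRODUCTION

The Feynman-Sierpiński ladder is a self-similar LC network, first studied for its filtering and power dissipation at infinite depth [1,2]. Minati *et al.* [3] inserted two truncated ladders into a single-transistor oscillator [4]. Their simplified model gave, numerically, up to five positive Lyapunov exponents and a Kaplan-Yorke dimension $D_{\rm KY}\approx10$ at depth 3, where the phase space has dimension 16. Their experiments at depth 2 showed that irregularities raise the correlation dimension. These observations leave open whether the growth continues, at what rate, and how much irregularity can contribute.

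Larger numbers of positive exponents have been obtained with other architectures. Hu [5] reported 25 in a system with 32 phase-shift units. Shen *et al.* [6] gave a design method for any prescribed number, in which the linear part of the equations is chosen freely. Phase doubling in delayed feedback loops also yields hyperchaos [7,8]. To our knowledge, no unbounded count has been proved for a circuit in which one fixed transistor is the only active element and only inductors and capacitors are adjustable.

In this work we prove such a result for the model of Ref. 3, with a count that is asymptotically the largest possible.

In Section II, the impedances available at each depth are determined. In Section III, the model, the main theorem and a criterion for hyperchaos are presented. In Section IV, the attractors are constructed. Section V discusses related work and the limits of the result.

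## II. FEYNMAN-SIERPIŃSKI FRACTAL RESONATOR

### A. Construction

The resonator of depth 0 is a triangle of inductors with corners A, B, C. To obtain depth $n$, three resonators of depth $n-1$ are glued pairwise at corners, as in the Sierpiński gasket. Their three free corners are then joined by three capacitors to the corners of a new inductor triangle. The port is A, B. We call the resonator *symmetric* if the component values depend only on the level, and *irregular* if they are arbitrary positive numbers.

Let $\mathcal F_m$ be the set of impedances

$$Z(s)=K_0s+\sum_{j=1}^m\frac{K_js}{s^2+\omega_j^2},\qquad K_j>0,\quad 0<\omega_1<\dots<\omega_m, \tag{1}$$

with the topology given by these parameters. The corresponding Foster network is an inductor in series with $m$ parallel LC tanks. We use Foster's theorem [9]: nonzero sums of terms $Ks$, $K/s$ and $Ks/(s^2+\omega^2)$ with $K>0$ are closed under taking reciprocals, and their poles and zeros alternate along the imaginary axis, including $0$ and $\infty$.

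### B. Impedance calculation

**Proposition 1.** *The impedance of any resonator of depth $n$ belongs to $\mathcal F_m$ for some $m\le3^n-1$.*

*Proof.* Ground B, and let $\mathbf C$ and $\mathbf K$ be the nodal matrices of capacitances and inverse inductances. Then $Z=s\,[(s^2\mathbf C+\mathbf K)^{-1}]_{\rm AA}$. The two matrices are positive semidefinite with positive definite sum, so they can be diagonalized simultaneously. This expresses $Z$ as a Foster sum with at most $\operatorname{rank}\mathbf C-\dim\ker\mathbf K$ tanks.

There are $3(3^n-1)/2$ capacitors, which bounds $\operatorname{rank}\mathbf C$. The inductors form $(3^n-1)/2$ connected components not containing B, and this number is $\dim\ker\mathbf K$. The bound on $m$ follows.

There is no pole at $0$, because an inductor joins A to B. There is a pole at $\infty$ because, by induction, no path of capacitors joins two corners. ∎

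### C. Equivalent network

**Proposition 2.** *(a) The impedances of symmetric resonators of depth $n$ are exactly $\mathcal F_n$. (b) For every nonempty open subset of $\mathcal F_{3^n-1}$, there is a nonempty open set of component values for which the irregular resonator of depth $n$ has its impedance in that subset.*

*Proof.* (a) Let $L,C$ be the outermost values and $\tilde Z$ the impedance of one inner copy. The star-triangle recursion of Ref. 3 reads

$$\frac1Z=\frac{3}{2sL}+\left(\frac{2}{sC}+\frac53\tilde Z\right)^{-1}.$$

By Foster's theorem it maps $\mathcal F_{n-1}$ into $\mathcal F_n$. Conversely, given $Z\in\mathcal F_n$, removing the pole at $0$ from $1/Z$, and then from the reciprocal of the remainder, determines $L,C>0$ and $\tilde Z\in\mathcal F_{n-1}$.

(b) We first allow components to be shorted or removed. We show by induction that every $Z\in\mathcal F_{3^n-1}$ is then realized with B shorted to C. This is clear for $n=0$.

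For $n\ge1$, put $k=3^{n-1}-1$. Short the inductor BC and the capacitor at A, and remove the inductor AC. In each inner copy, let the two glued corners be the shorted pair. The network becomes

$$sL\ \Big\|\ \left[Z_a+\left(Z_b+\frac1{sC_b}\right)\Big\|\left(Z_c+\frac1{sC_c}\right)\right], \tag{2}$$

where $\|$ denotes parallel connection and $Z_a,Z_b,Z_c\in\mathcal F_k$ are arbitrary.

Every $Z\in\mathcal F_{3k+2}$ has this form. First, remove the pole of $1/Z$ at $0$, which fixes $L$. The remaining impedance has poles at $0$ and $\infty$, and $3k+1$ tanks. Second, assign $k$ of these tanks and half of the pole at $\infty$ to $Z_a$. The reciprocal of what is left is a sum of $2k+2$ terms $Ks/(s^2+\omega^2)$. Third, split this sum into two groups of $k+1$ terms. The reciprocal of each group is a capacitor in series with an element of $\mathcal F_k$. This completes the induction.

Now replace shorts and removals by positive values tending to the appropriate limits. For real $s>0$ the network is a resistor network, so its impedance converges to $Z(s)$ by the Dirichlet and Thomson principles.

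Each function (1) can be written as $s\int(1+t)(s^2+t)^{-1}d\mu(t)$, where $\mu$ is a positive measure on $[0,\infty]$ with $m$ finite atoms and one atom at $\infty$. Pointwise convergence implies weak convergence of these measures. The limit has $3^n-1$ finite atoms, and by Proposition 1 the approximants have no more. Hence they eventually have exactly that many, and their parameters converge. The same argument gives continuity with respect to the component values, and thus openness. ∎

## III. SINGLE-TRANSISTOR OSCILLATOR

### A. Model and main result

The simplified model of Ref. 3 is

$$\begin{aligned}
C_1\dot x&=(V_s-x)/R-i_1-i_2, & x-V_{\rm th}&=Z_1i_1,\\
C_2\dot y&=i_2-\beta\max(i_1,0)\tanh(y/2V_{\rm th}), & x-y&=Z_2i_2.
\end{aligned} \tag{3}$$

As in that work, each resonator $Z_k\in\mathcal F_{m_k}$ is represented by its Foster network. The system therefore has order $\mathcal N=4+2m_1+2m_2$. All constants are positive, and we assume

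$$V_s>V_{\rm th},\qquad \sigma:=C_1/C_2>1+1/g,\qquad g:=\beta\tanh\tfrac12 . \tag{4}$$

The values of Ref. 3, for which $\sigma=54$ and $g\approx92$, satisfy (4) for every $R$.

By an attractor we mean a compact invariant set that attracts a neighborhood of itself. We say that it has at least $N$ positive exponents if every ergodic invariant measure on it does.

**Theorem.** *Assume (4). For every integer $q\ge2$ there is an $M_q$, depending only on $q$, with the following property. If $m_1,m_2\ge M_q$, then for a nonempty open set of $(Z_1,Z_2)\in\mathcal F_{m_1}\times\mathcal F_{m_2}$, system (3) has an attractor with at least*

$$N\ge(1-1/q)(\mathcal N-4M_q)$$

*positive Lyapunov exponents. Its Hausdorff and Kaplan-Yorke dimensions are at least $N$.*

**Corollary.** *For two resonators of depth $n\to\infty$, the supremum over component values of the number of positive exponents on an attractor, and of either dimension, is*

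$$(4+o(1))\,n\quad\text{(symmetric)},\qquad\quad(4+o(1))\,3^n\quad\text{(irregular)}.$$

Indeed, by Propositions 1 and 2 the order is $4n+4$ in the first case and at most $4\cdot3^n$ in the second, which gives the upper bounds. The lower bounds follow from the Theorem and Proposition 2, since $q$ is arbitrary.

### B. A criterion for hyperchaos

We use a version of the quadratic-form criterion of Lewowicz and Wojtkowski [10,11]. A $C^1$ map $F$, not necessarily invertible, has an *$N$-trap* if there exist:

- a nonempty compact set $U$ with $F(U)\subset\operatorname{int}U$;
- a continuous field $Q$ of quadratic forms on $U$, each positive definite on some $N$-dimensional subspace;
- a constant $a>1$ such that $F^*Q-aQ$ is positive definite on $U$.

Here $F^*Q$ is the pull-back of $Q$. A flow has an $N$-trap if one of its time-$T$ maps does.

**Lemma 1.** *A smooth flow with an $N$-trap has an attractor with at least $N$ positive exponents, whose Hausdorff and Kaplan-Yorke dimensions are at least $N$.*

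*Proof.* The set $\mathcal A=\bigcap_kF^k(U)\subset\operatorname{int}U$ attracts $U$. It is the largest $F$-invariant subset of $U$, so it is also invariant under the flow. Since $Q(DF^kv)\ge a^kQ(v)$, every point of $U$ has an $N$-dimensional space of exponentially growing tangent vectors. This gives the exponents and $D_{\rm KY}\ge N$.

By the unstable manifold theorem [12], almost every point of an ergodic measure on $\mathcal A$ lies on a disc of dimension at least $N$ whose points are backward asymptotic to it. Their backward orbits eventually remain in $U$, so the disc lies in $\mathcal A$. ∎

**Lemma 2.** *The existence of an $N$-trap is preserved by the following operations.*

*(a) Changes of coordinates and $C^1$-small perturbations.*

*(b) Adding angles: $(X,\phi)\mapsto(F(X),\phi+\psi(X))$, with $\phi$ in a torus.*

*(c) Adding variables $w$ such that $\{w=0\}$ is invariant, carries the map $F$, and is transversally contracted over $U$.*

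*(d) Replacing a function $w=h(X)$ in a flow by a fast variable, $\varepsilon\dot w=G(X,w,\varepsilon)$, with $\varepsilon$ small. Here $G(X,h(X),0)=0$, and $\partial_wG$ must have stable spectrum on this branch, near the orbit segments of length $T$ issuing from $U$.*

*(e) Passing from the period map of a periodic system to the autonomous flow in which time is an angle.*

*Moreover, (f) if $F$ has an $N$-trap, then $(X_0,\dots,X_B)\mapsto(X_1,\dots,X_B,F(X_0))$ has a $(B+1)N$-trap.*

*Proof.* Part (a) holds because the conditions are strict and $U$ is compact. For (b), use $Q-\varepsilon|d\phi|^2$ with $\varepsilon$ small. For (c), use $Q-\varepsilon^{-1}|dw|^2$ on the product of $U$ with a sufficiently small ball.

For (d), Fenichel's theorem [13] provides a locally invariant graph whose flow converges in $C^1$ to the original one, with transverse contraction at a rate of order $1/\varepsilon$. Apply (a) and (c).

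For (e), take the period to be 1, and let $\Psi_t$ be the evolution from time $0$ to $t\in[0,1]$. Over the angle $t$, take the set $\Psi_t(U)$ and the form $Q_t$ defined by $\Psi_t^*Q_t=(1-t)Q+tF^*Q$. These forms match at $t=0,1$. Their pull-backs are positive wherever $Q$ is, and they inherit the inequality. Extend them by $-dt^2$ along the vector field. The time-2 map sends the resulting compact set into its interior, because $F^2(U)\subset\operatorname{int}F(U)$.

For (f), take compact sets $U=U_0,\dots,U_B$, each in the interior of the preceding one, with $F(U)\subset\operatorname{int}U_B$. On their product use the constant $\hat a=a^{1/(B+1)}$ and the form $\sum_k\hat a^{-k}\big(Q(dX_k)-k\varepsilon|dX_k|^2\big)$, with $\varepsilon$ small. ∎

## IV. REALIZATION OF THE ATTRACTORS

We first build a trap from many tanks and a polynomial controller of bounded size. We then put the controller in Lotka-Volterra form, and finally obtain that form as the amplitude equation of (3). Each small parameter is chosen after all those introduced before it. In Subsections A and B, $\varepsilon$ denotes a new one at each use.

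### A. Tanks as a shift register

Consider $m$ tanks with a common input $u$:

$$\dot v_k=u-\Omega_kj_k,\qquad \dot j_k=\Omega_kv_k,\qquad \Omega_k=\frac{(2k-1)\pi}{2m},\qquad \eta=\frac1m\sum_{k=1}^m v_k. \tag{5}$$

We call this system the *memory*, and write it as $\dot\xi=\Omega\xi+bu$. Its free output satisfies $\eta(t+2m)=-\eta(t)$. Its impulse response is

$$\frac1m\sum_k\cos\Omega_kt=\frac{\sin\pi t}{2m\sin(\pi t/2m)},$$

which equals 1 at $t=0$ and vanishes at $t=1,\dots,2m-1$. By shifting this response in time, one sees that the samples $\eta_l=\eta(l)$, $0\le l<2m$, of the free output are linear coordinates for $\xi$. In these coordinates the input acts on $\eta_0$ alone, and free evolution for unit time is

$$(\eta_0,\dots,\eta_{2m-1})\mapsto(\eta_1,\dots,\eta_{2m-1},-\eta_0).$$

**Proposition 3.** *Let $m$ be a positive multiple of $q$, and let $N=2m(1-1/q)$. There are polynomials $P,H$, with $H(0)=0$ and degrees bounded in terms of $q$ alone, such that*

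$$\dot\zeta=P(\zeta,\eta),\qquad\dot\xi=\Omega\xi+bH(\zeta),\qquad\zeta\in\mathbb R^{3q+5}, \tag{6}$$

*has an $N$-trap.*

*Proof.* Embed the torus $\mathbb T^{q-1}$ in $\mathbb R^q$, with tubular coordinates $(\phi,w)$. The map $(\phi,w)\mapsto(2\phi,0)$ has a $(q-1)$-trap, with $Q=|d\phi|^2-dw^2$ and $a=2$. By $C^1$ approximation, so does some polynomial map $f:\mathbb R^q\to\mathbb R^q$ depending only on $q$.

Group the samples into $B=2m/q$ consecutive blocks $X_0,\dots,X_{B-1}\in\mathbb R^q$, and add two registers $X_B,W\in\mathbb R^q$. During a period of length $q$, apply the following instantaneous operations.

1. At each time $l=0,\dots,q-1$, rotate $(\eta_0,X_{B,l})\mapsto(-X_{B,l},\eta_0)$.
2. At time $q-\frac34$, apply $W\mapsto W+f(X_B)$.
3. At time $q-\frac12$, rotate $(X_B,W)\mapsto(W,-X_B)$.
4. At time $q-\frac14$, apply $W\mapsto\varepsilon W$.

The period map is

$$(X_0,\dots,X_B,W)\mapsto(X_1,\dots,X_B,\,f(X_0)+W,\,-\varepsilon X_0).$$

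At $\varepsilon=0$ it has a $(B+1)(q-1)$-trap by Lemma 2(f,c). Hence it has an $N$-trap for small $\varepsilon>0$.

Each of these $q+3$ operations is the time-1 map of a complete polynomial vector field $F_l$. Denote its time by $t_l$. Add $\sum_l\psi_l(t)F_l$ to the free vector field, where

$$\psi_l(t)=\frac{1-\varrho^2}{q\,[1-2\varrho\cos(2\pi(t-t_l)/q)+\varrho^2]}.$$

As $\varrho\uparrow1$, the unit mass of $\psi_l$ concentrates at $t_l$. Apply Gronwall's inequality to the system and its variational equation, on short windows around the $t_l$ and on their complement. It shows that the period map starting at $t=-\frac18$ converges, in $C^1$ on compact sets, to a conjugate of the map above. Fix $\varrho$ so that the trap persists.

Finally, $\psi_l=1/L_l(\chi)$, where $\chi=e^{2\pi\mathrm it/q}$ and $L_l$ is a real affine function, positive near the unit circle. Generate these signals by

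$$\dot\chi=(2\pi\mathrm i/q)\chi+\chi(1-|\chi|^2),\qquad\varepsilon\dot\psi_l=1-L_l(\chi)\psi_l.$$

Lemma 2(e,c,d) preserves the trap. The resulting system has the form (6), with $\zeta=(X_B,W,\psi,\chi)$ and $H=-\frac\pi2\sum_{l<q}\psi_lX_{B,l}$. Only its coefficients depend on $m$. ∎

### B. Lotka-Volterra form

Split the memory tanks into any two groups, and let $v\in\mathbb R^2$ consist of the two sums of their voltages. Exponentials of vectors are taken componentwise.

**Proposition 4.** *There is a $d\ge3$, depending only on $q$, with the following property. For every $d\times2$ matrix $D$ of rank two and all $\gamma_1,\dots,\gamma_d<0$, there are a real matrix $A$ and weights $E_j^*>0$ such that*

$$\dot\vartheta=A(e^\vartheta-1)+Dv,\qquad\dot\xi=\Omega\xi+b\sum_{j=1}^d\gamma_jE_j^*(e^{\vartheta_j}-1) \tag{7}$$

*has an $N$-trap.*

*Proof.* We modify (6) in five steps.

First, replace the memory input by $u=H-w$, where $\dot w=\kappa_0u$ and $\kappa_0>0$ is small. The change $\xi\mapsto\xi-\Omega^{-1}bw$ leaves the voltages unchanged and restores (6) up to $O(\kappa_0)$. The time-$T$ map is thus close to $(X,w)\mapsto(F(X),w)$, so the form $Q-dw^2$ satisfies the required inequality. If $w_0$ exceeds $|H|$ near the relevant orbit segments, the interval $|w|\le w_0$ is mapped into its interior. The trap persists.

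Second, place $\zeta$ on a carrier. For $\mathbf z=(z_0,z)\in\mathbb C^{3q+6}$, put $\zeta=\operatorname{Re}(\bar z_0z)$ and

$$\dot z_0=\mathrm i\nu z_0+z_0(1-|z_0|^2),\qquad\dot z=\mathrm i\nu z+z_0\big[P(\zeta,\eta)-\mathrm i\operatorname{Im}(\bar z_0z)\big].$$

The manifold $|z_0|=1$, $\operatorname{Im}(\bar z_0z)=0$ is invariant and attracting, and it carries the previous dynamics together with one angle. Lemma 2(b,c) gives a trap for $\nu=0$. By rotational symmetry, the time-$T$ map is the same for all $\nu\in(2\pi/T)\mathbb Z$, to which we restrict $\nu$. Write the equation as $\dot{\mathbf z}=\mathrm i\nu\mathbf z+\mathcal P(\mathbf z,\eta)$.

Third, approximate $\mathcal P$ and $H$, in $C^1$ on a large ball, by

$$\sum_lP_l\log(1+\ell_l(\mathbf z,\eta)),\qquad\sum_lH_l\log(1+\ell_l(\mathbf z,\eta)),$$

with constants $P_l,H_l$ and small real linear forms $\ell_l$. The number of terms depends only on $q$. Indeed, polynomials of degree at most $k$ without constant term are spanned by powers of finitely many fixed linear forms. By Taylor expansion and the Vandermonde determinant, each $t^j$ with $1\le j\le k$ is a $C^1$ limit of linear combinations of $\log(1+\varepsilon t),\dots,\log(1+k\varepsilon t)$. In the rotating frame the error is small uniformly in $\nu$, so the trap persists uniformly in $\nu$.

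Fourth, generate the logarithms by fast variables:

$$\begin{gathered}
\mathbf x=\mathbf z+\frac1{\mathrm i\nu}\sum_lP_l\vartheta_l,\qquad u=\sum_lH_l\vartheta_l-w,\\
\dot{\mathbf z}=\mathrm i\nu\mathbf x,\qquad\dot w=\kappa_0u,\qquad\varepsilon\dot\vartheta_l=\ell_l(\mathbf x,\eta)-(e^{\vartheta_l}-1).
\end{gathered}$$

For large $\nu$, the fast equilibrium is $\vartheta_l=\log(1+\ell_l(\mathbf z,\eta))+O(1/\nu)$ in $C^1$. Its Jacobian $-\operatorname{diag}(e^{\vartheta_l})+O(1/\nu)$ is stable, so Lemma 2(a,d) applies.

In the coordinates $(\mathbf x,u,\vartheta)$, the controller's right-hand sides are linear in $\mathbf x$, $u$, $e^\vartheta-1$ and $\eta$. For each real component $c$ of $(\mathbf x,u)$, introduce $\vartheta_c=-\varepsilon c$ and replace $c$ on all right-hand sides by $-(e^{\vartheta_c}-1)/\varepsilon$. This is a $C^1$-small change. We obtain $\dot\vartheta=A_1(e^\vartheta-1)+D_1v$, with memory input $-(e^{\vartheta_1}-1)/\varepsilon$, where index 1 corresponds to $u$. Define $d$ as the number of these variables plus two.

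Fifth, match the given $D$ and $\gamma$. After renumbering, $D$ consists of a block $D_2$ followed by an invertible $2\times2$ block $D_0$. Since $\gamma_1<0$, the input just found equals $\gamma_1E_1^*(e^{\vartheta_1}-1)$ for some $E_1^*>0$. Add $\hat\vartheta\in\mathbb R^2$, and set

$$\dot{\hat\vartheta}=-\frac{e^{\hat\vartheta}-1}{\varepsilon}+D_0v,\qquad
\dot\vartheta=A_1(e^\vartheta-1)+(D_1-D_2)D_0^{-1}\frac{e^{\hat\vartheta}-1}{\varepsilon}+D_2v.$$

The fast variable $\hat\vartheta/\varepsilon$ has the stable equilibrium $D_0v$, so Lemma 2(d) applies. Taking the weights $E_2^*,\dots,E_d^*$ small gives (7). ∎

### C. Neutral modes of the circuit

System (3) has an equilibrium with $x=y=V_{\rm th}$ and $i_1=I=(V_s-V_{\rm th})/[R(1+g)]>0$, near which it is analytic. From now on, variables denote deviations from this point.

The transistor current is $gi_1+Gy+i_{\rm nl}$, where $G>0$ and $i_{\rm nl}$ collects the non-linear terms. Choose units with $G=C_2=1$, and put $r=1/R$. On vectors $(i_1,y)=(h,1)$ and $(h',1)$, the Hessian of $i_{\rm nl}$ takes the value

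$$(h+h'-k_0)/I,\qquad k_0=I\tanh(\tfrac12)/V_{\rm th}>0. \tag{8}$$

With $Y_1=r+\sigma s$ and $Y_2=G+s$, Kirchhoff's laws give $i_1=-i_{\rm nl}/\Delta$ and $y=(Z_1+Z_2+Y_1Z_1Z_2)i_1$, where

$$\Delta=Z_1\Delta_1+\Delta_0,\qquad\Delta_1=Y_1+Y_2+Y_1Y_2Z_2,\qquad\Delta_0=1+g+Y_2Z_2.$$

After clearing denominators, $\Delta$ is proportional to the characteristic polynomial of the Jacobian $J$. At a simple zero of $\Delta$, normalize the eigenvector by $y=1$. Its component $i_1$ is then

$$h=-\Delta_1/S,\qquad S=1+g+gY_1Z_2. \tag{9}$$

The current $i_{\rm nl}$ drives this mode with coefficient $S/(\Delta_1\Delta')$, the residue of the transfer function from $i_{\rm nl}$ to $y$.

Put $s=\mathrm i\omega$ and $Z_2=\mathrm ip/\omega$, with $p$ real. A purely imaginary $Z_1$ can solve $\Delta=0$ when

$$\Phi:=\operatorname{Re}(\Delta_0\bar\Delta_1)=r\Big(1+\frac{G^2}{\omega^2}\Big)p^2-[(2+g)r+g\sigma G]\,p+(1+g)(r+G) \tag{10}$$

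vanishes. For $G=1$, one has $\Phi=\varphi(p)+rp^2/\omega^2$, where

$$\varphi(p)=r(p-1)(p-1-g)+1+g-g\sigma p.$$

By (4), $\varphi$ is positive at $(1+g)/(g\sigma)<1$ and negative at 1. It has a simple root $p_\infty$ between these points. Hence, for large $|\omega|$, $\Phi$ has a simple root $p(\omega)=p_\infty+O(\omega^{-2})$.

Choose rationally independent $\varpi_1,\dots,\varpi_d\in(1,2)$, and set $\omega_j=\Lambda\varpi_j$ with $\Lambda$ large. Call the sums $\omega_j+\omega_l$, $j\le l$, and the positive differences $\omega_j-\omega_l$ *auxiliary frequencies*. Together with the $\omega_j$, they form a set $\mathcal W$ of $M=d+d^2$ distinct numbers.

**Lemma 3.** *For any integer $m_0\ge0$ and small $\varepsilon>0$, there are $Z_1\in\mathcal F_M$ and $Z_2\in\mathcal F_{M+m_0}$, the latter independent of $\varepsilon$, such that:*

*(i) the numbers $\pm\mathrm i\omega$, $\omega\in\mathcal W$, are simple eigenvalues of $J$, and all other eigenvalues are stable;*

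*(ii) $Z_2(\mathrm i\omega)=\mathrm ip(\omega)/\omega$ and $\Delta'(\mathrm i\omega)=\Delta_1(\mathrm i\omega)/\varepsilon+O(1)$ for $\omega\in\mathcal W$;*

*(iii) the $M$ eigenvalues $\mathrm i\omega$ can be moved smoothly and independently in $\mathbb C$ by varying the component values.*

*Proof.* Take

$$Z_2=s+\sum_{\omega\in\mathcal W}\frac{2\varepsilon's}{s^2+(\omega+\varepsilon't'_\omega)^2},\qquad
\frac1{Z_1}=\frac\varepsilon s+\sum_{\omega\in\mathcal W}\frac{2\varepsilon s}{s^2+(\omega+\varepsilon t_\omega)^2},$$

and add to $Z_2$ another $m_0$ tanks of strength $\varepsilon'$ at distinct unused frequencies. In the limits $\varepsilon',\varepsilon\to0$, the values at $\mathrm i\omega$ are $Z_2=\mathrm i(\omega+1/t'_\omega)$ and $Z_1=-\mathrm it_\omega$.

The implicit function theorem therefore lets us impose first $Z_2(\mathrm i\omega)=\mathrm ip(\omega)/\omega$, and then $Z_1(\mathrm i\omega)=-\Delta_0/\Delta_1$, which is imaginary and nonzero. It also shows that these $2M$ reactances can be varied independently. Differentiation gives $Z_1'(\mathrm i\omega)=1/\varepsilon+O(1)$, and hence (ii).

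As $\varepsilon\to0$, the eigenvalues tend to $0$, to the $\pm\mathrm i\omega$, and to the zeros of the numerator of $\Delta_1=Y_1Y_2(Y_1^{-1}+Y_2^{-1}+Z_2)$. Those zeros are stable: the bracket has positive real part for $\operatorname{Re}s\ge0$, and the numerator does not vanish at poles of $Z_2$. The eigenvalue near $0$ is $-\varepsilon(1+g)/(1+r)+O(\varepsilon^2)$. This proves (i).

The first variation of the eigenvalue $\mathrm i\omega$ is a nonzero multiple of $\delta Z_1+\partial_p(\Delta_0/\Delta_1)\,\delta p$. The first term is an arbitrary imaginary number. The second has real part $\partial_p\Phi\,\delta p/|\Delta_1|^2$, with $\partial_p\Phi\ne0$. This proves (iii). ∎

We call this circuit the *core*. Insert constant voltages $v=(v^{(1)},v^{(2)})$ in series with $Z_1$ and $Z_2$, oriented so that $x=-v^{(1)}$ and $x-y=v^{(2)}$ at equilibrium. Let $\lambda_j$ be the eigenvalue near $\mathrm i\omega_j$, and define

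$$D_{jk}=2\operatorname{Re}\frac{\partial\lambda_j}{\partial v^{(k)}},\qquad\gamma_j=\frac{2\operatorname{Re}h(\omega_j)-k_0}{I(1+g)}. \tag{11}$$

**Lemma 4.** *One has $\gamma_j<0$, and $D$ has rank two for small $\varepsilon$.*

*Proof.* In a neutral mode the reactive elements absorb no mean power. Thus $r|x|^2+1+g\operatorname{Re}h=0$, which gives $\gamma_j<0$.

To first order, the voltages $v$ shift the equilibrium by $y=-v^{(1)}-v^{(2)}$ and $(1+g)i_1=rv^{(1)}-y$. This shift changes the small-signal parameters $(g,G)$ through the Hessian (8). Both maps are invertible.

By Lemma 3(ii), the gradient of $\operatorname{Re}\lambda_j$ with respect to $(g,G)$ is $-\varepsilon(\partial_g\Phi,\partial_G\Phi)/|\Delta_1|^2+O(\varepsilon^2)$. On $\Phi=0$,

$$\partial_g\Phi=r+1-(r+\sigma)p,\qquad\partial_G\Phi=-2\varphi(p)+1+g-g\sigma p.$$

These polynomials have degrees one and two, so a nontrivial linear combination has at most two roots. The $d\ge3$ values $p(\omega_j)$ are distinct, since $\omega^2=-rp^2/\varphi(p)$. Hence the rank is two. ∎

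### D. Tuning the non-linear coupling

By Lemma 3(iii), we can keep $\lambda_j=\mathrm i\omega_j$ while moving the eigenvalue at each auxiliary frequency $c$ to

$$\mathrm ic-\rho/w_c,\qquad w_c=1+\mathrm i\tau_c,\quad\tau_c\in\mathbb R,\quad\rho>0\text{ small}.$$

The core is then at a nonresonant $d$-fold Hopf point. Its cubic normal form is $\dot z_j=z_j(\mathrm i\omega_j+\sum_la_{jl}|z_l|^2)$.

**Lemma 5.** *Take $\Lambda$ large and then $\varepsilon$ small. For every real $d\times d$ matrix $A'$ and all sufficiently small $\rho$, there is a choice of $\tau$, bounded as $\rho\to0$, for which $\operatorname{Re}a_{jl}=A'_{jl}$ for all $j,l$.*

*Proof.* Let $\mathcal B,\mathcal C$ be the second and third derivatives of the vector field. Let $e_j$ be the eigenvector for $\mathrm i\omega_j$, let $e_{-j}=\bar e_j$, and let $e_j^*$ be the dual left eigenvector. The standard formula [14] is

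$$\begin{aligned}
(1+\delta_{jl})\,a_{jl}=e_j^*\Big[\,&\mathcal C(e_j,e_l,\bar e_l)-\mathcal B\big(e_j,J^{-1}\mathcal B(e_l,\bar e_l)\big)\\
&+\sum_\pm\mathcal B\big(e_{\mp l},(\mathrm i\omega_j\pm\mathrm i\omega_l-J)^{-1}\mathcal B(e_j,e_{\pm l})\big)\Big].
\end{aligned}$$

For $c=\omega_j\pm\omega_l\ne0$, the resolvent is $w_c/\rho$ times a spectral projector, plus a regular term. Here $w_{-c}=\bar w_c$. Consequently $\rho a_{jl}$ extends smoothly to $\rho=0$, where

$$(1+\delta_{jl})\,\rho a_{jl}=\sum_{c=\omega_j\pm\omega_l\ne0}K(c,\omega_j-c)\,K(\omega_j,c-\omega_j)\,w_c. \tag{12}$$

The coefficient $K(\omega,\omega')$ describes the quadratic forcing of the mode $\omega+\omega'$ by the modes $\omega$ and $\omega'$. By (8), (9) and Lemma 3(ii),

$$\lim_{\varepsilon\to0}\frac I\varepsilon K(\omega,\omega')=\frac{S}{\Delta_1^2}\Big|_{\omega+\omega'}\big(h(\omega)+h(\omega')-k_0\big).$$

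Along the branch $p(\omega)$, with $s=\mathrm i\omega$, one has $\Delta_1=\alpha_1s+\alpha_0+O(s^{-1})$ and $S=S_0+S_1/s+O(s^{-2})$. The coefficients are real, and

$$\alpha_1=1+\sigma(1-p_\infty)>0,\qquad S_0=1+g-g\sigma p_\infty<0,\qquad S_1=-grp_\infty<0.$$

It follows that

$$\begin{aligned}
h&=-\frac{\alpha_1}{S_0}\Big(s+\frac{\alpha_0}{\alpha_1}-\frac{S_1}{S_0}\Big)+O(s^{-1}),\\
\frac S{\Delta_1^2}&=\frac{S_0}{\alpha_1^2s^2}\Big[1+\Big(\frac{S_1}{S_0}-\frac{2\alpha_0}{\alpha_1}\Big)\frac1s+O(s^{-2})\Big].
\end{aligned}$$

In the product, $\alpha_0$ cancels:

$$\lim_{\varepsilon\to0}\frac I\varepsilon K(\omega,\omega')=\frac{\mathrm i}{\alpha_1(\omega+\omega')}\Big[1+\frac{\mathrm i\theta}{\omega+\omega'}+O(\Lambda^{-2})\Big],\qquad\theta=\frac{S_1}{S_0}-\frac{k_0S_0}{\alpha_1}>0.$$

Therefore, for large $\Lambda$ and small $\varepsilon$, the derivative of the real part of (12) with respect to $\tau_{|c|}$ has the sign of

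$$1/\omega_j+1/c.$$

This is positive for $c>0$. It is negative for $c<0$, because then $|c|<\Lambda<\omega_j$.

The real part of (12) thus defines an affine map from $\tau\in\mathbb R^{d^2}$ to $\mathbb R^{d\times d}$ whose linear part is block diagonal. The entry $(j,j)$ increases strictly with $\tau_{2\omega_j}$. For $\omega_j>\omega_l$, the entries $(j,l)$ and $(l,j)$ depend on $\tau_{\omega_j+\omega_l}$ and $\tau_{\omega_j-\omega_l}$ through a matrix with signs

$$\begin{pmatrix}+&+\\+&-\end{pmatrix},$$

which is nonsingular. The affine map is bijective. At its zero, the implicit function theorem solves $\rho\operatorname{Re}a(\tau,\rho)=\rho A'$ for small $\rho$. ∎

### E. Proof of the Theorem

Let $d$ be given by Proposition 4, and put $M=d+d^2$ and $M_q=M+q$. Given $m_1,m_2\ge M_q$, choose $0\le m_0<q$ so that $m=m_1+m_2-2M-m_0$ is a multiple of $q$. Then

$$N=2m(1-1/q)\ge(1-1/q)(\mathcal N-4M_q).$$

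Fix a core satisfying Lemmas 3–5. Apply Proposition 4 to its $D$ and $\gamma$, with groups of $m_1-M$ and $m_2-M-m_0$ memory tanks. This gives $A$ and $E^*$. We now introduce three small positive parameters, chosen in the order $\kappa,\rho,\delta$.

First, use Lemma 5 to impose $2\operatorname{Re}a_{jl}=\kappa A_{jl}/E_l^*$. The quantities (11) become $\tilde D,\tilde\gamma$, which tend to $D,\gamma$ as $\rho\to0$. Second, move the eigenvalues $\mathrm i\omega_j$ to $\mathrm i\omega_j+\delta\mu_j$. Third, insert the two groups of memory tanks in series with $Z_1$ and $Z_2$, with impedances $\delta\kappa s/(s^2+\delta^2\Omega_k^2)$. The total impedances belong to $\mathcal F_{m_1}$ and $\mathcal F_{m_2}$. With the orientation used in (11), the new tanks obey

$$\dot v_k=\delta(\kappa\iota_k-\Omega_kj_k),\qquad\dot j_k=\delta\Omega_kv_k,$$

where $\iota_k=-i_1$ in the first group and $\iota_k=i_2$ in the second.

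At $\delta=0$ the memory variables are constant. The center manifold, with $\delta$ as a parameter, therefore has coordinates $(z,\xi)$. Assign weight 1 to $z$ and weight 2 to $\xi$ and $\delta$, and write $O_k$ for terms of weight at least $k$. Since the $\omega_j$ are rationally independent, normalization [14] gives

$$\begin{aligned}
\dot z_j&=z_j\Big(\mathrm i\omega_j+\delta\mu_j'+\partial_v\lambda_j\cdot v+\sum_la_{jl}|z_l|^2\Big)+O_4,\\
\dot\xi&=\delta\Big(\Omega\xi+\kappa b\sum_l\tilde\gamma_l|z_l|^2+\kappa\mathcal Rv+O_3\Big).
\end{aligned} \tag{13}$$

Here $\mu_j'-\mu_j$ is a constant caused by the loading of the core, so the $\mu_j'$ are free.

To verify the second line, normalize the $z$-equation through weight 2. The resonant terms of $\dot\xi$ through weight 4 are then obtained by averaging $\iota_k$ over the phases of $z$ at $\delta=0$. Time derivatives have zero average through weight 2, so the circuit equations give

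$$\begin{gathered}
\langle x\rangle=-v^{(1)},\qquad\langle x-y\rangle=v^{(2)},\qquad\langle i_1+i_2\rangle=-r\langle x\rangle,\\
\langle i_2\rangle=\langle y\rangle+g\langle i_1\rangle+\langle i_{\rm nl}\rangle.
\end{gathered}$$

Hence both $-\langle i_1\rangle$ and $\langle i_2\rangle$ equal $\langle i_{\rm nl}\rangle/(1+g)=\sum_l\tilde\gamma_l|z_l|^2$, up to terms linear in $v$. Those terms define $\mathcal R$, which is independent of $\kappa$ and $\rho$.

Now put $z_j=(\delta E_j^*/\kappa)^{1/2}e^{\vartheta_j/2+\mathrm i\phi_j}$, replace $\xi$ by $\delta\xi$, and use the time $\delta t$. Choose $2\operatorname{Re}\mu_j'=-\sum_lA_{jl}$, and absorb the constant memory input by shifting the $j_k$. System (13) becomes

$$\begin{aligned}
\dot\vartheta&=A(e^\vartheta-1)+\tilde Dv,\\
\dot\xi&=\Omega\xi+b\sum_l\tilde\gamma_lE_l^*(e^{\vartheta_l}-1)+\kappa\mathcal Rv,\\
\dot\phi_j&=\omega_j/\delta+\Theta_j(\vartheta,\xi),
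\end{aligned}$$

with smooth $\Theta_j$, up to errors that are $O(\sqrt\delta)$ in $C^1$ on compact sets.

For small $\kappa$, and then small $\rho$, the first two equations are close to (7) and have an $N$-trap. Lemma 2(b) adds the phases. The resulting set and form are invariant under phase translations, so they serve for every $\delta$ with the same margin. In the rotating frame, the errors change the time-$T$ map by $O(\sqrt\delta)$ in $C^1$. The trap therefore persists for small $\delta$.

All eigenvalues transverse to the center manifold are stable, so Lemma 2(c) extends the trap to the full phase space. It lies near the equilibrium, where $i_1>0$. Lemma 2(a) gives openness in $(Z_1,Z_2)$, and Lemma 1 gives the exponents and dimensions. ∎

## V. DISCUSSION

Minati *et al.* [3] observed that both depth and irregularity enrich the dynamics. The Corollary gives the optimal form of each effect: linear growth for symmetric resonators and exponential growth for irregular ones, with exact leading constants. Propositions 1 and 2 also show that the maximum number of resonances at depth 2 is eight, consistent with the five that were visible in their irregular networks.

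Several ingredients have earlier sources. Producing chaos by realizing a prescribed vector field on an invariant manifold is a method developed by Poláčik [15] and others. Choi and LeBlanc [16] realized amplitude equations of multiple Hopf bifurcations in scalar delay equations, with the non-linearity free to be chosen. Kozlov and Vakulenko [17] showed that Lotka-Volterra systems can reproduce prescribed chaotic dynamics. Phase doubling in oscillators, and its use with a delay line to obtain several expanding directions, come from the work of Kuznetsov and collaborators [7,8].

Two further steps make the present result possible. Lemma 5 obtains arbitrary amplitude couplings from one fixed non-linearity by adjusting only lossless components. Propositions 3 and 4 keep the size of the controller independent of the size of the memory, which lets the fraction of positive exponents tend to one. In contrast with Refs. 5–8, no additional active element, designed non-linearity or external modulation is required.

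The Theorem is an existence result for the simplified model (3). We have not estimated $M_q$, so it gives no numerical improvement at the depths $n\le3$ studied in Ref. 3. The construction uses widely separated time scales, and both the positive exponents and the admissible component tolerances may be extremely small. The two resonators are tuned separately, and the particular choice $Z_1=Z_2$ with inductances halved at each level is not covered. Whether a comparable fraction of positive exponents can be reached with realistic quality factors remains open.
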